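\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cat}{cat}
\newcommand{\ba}{\boldsymbol{a}}

\title[Cyclic flats and matroids with the same $\mathcal{G}$-invariant]
{A short proof of Bonin's theorems on matroids with the same
  $\mathcal{G}$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Bonin gave two constructions of matroids that share their
  $\mathcal{G}$-invariant although their configurations can differ.
  We derive both from one criterion: the $\mathcal{G}$-invariant of a
  matroid is determined by its size, its rank, and the sum of the
  catenary data of its restrictions to proper cyclic flats.  The
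  criterion has a short, elementary proof, and it shows that two
  hypotheses of the first construction can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The configuration of a matroid is its lattice of cyclic flats, taken
up to isomorphism, with each element labeled by its size and rank.
Eberhardt \cite{config} showed that it determines the Tutte
polynomial, and Bonin and Kung \cite[Theorem 7.3]{catdata} showed that
it determines Derksen's $\mathcal{G}$-invariant \cite{G-inv}.  The
$\mathcal{G}$-invariant does not determine the configuration.  The two
main results of Bonin \cite[Theorems 4.1 and 5.1]{bonin} supply large
families of examples, one by attaching lattices to a given lattice in
different places and the other by using lattices of flats of paving
matroids.

The two constructions have a feature in common.  They can change the
interval above a cyclic flat, but they preserve the multiset of
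labeled intervals \emph{below} the proper cyclic flats.  We show
directly that this is enough.  The $\mathcal{G}$-invariant counts
flags of flats by their sizes, and we build these flags from the
bottom up.  Partial flags that end in a cyclic flat are accounted for
by the intervals just mentioned.  Every other flat has a coloop, and
we show that a discrepancy among these flats must be visible on
partial flags whose last step adds a single element.  The number of
such steps is forced by the numbers of larger steps, since the flats
that cover a flat partition its complement.

Section \ref{sec:back} fixes notation and compares this argument with
earlier ones.  Section \ref{sec:tools} proves the criterion.  Sections
\ref{sec:lattice} and \ref{sec:paving} deduce Bonin's theorems, which
appear here as Theorems \ref{thm:lattice} and \ref{thm:paving}.  The
proofs of these two theorems assume only textbook facts about flats.
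In particular, we use no lemma of \cite{bonin}, and \cite[Theorem
7.3]{catdata} is a consequence of the argument, not an input to it.

\section{Notation, background, and earlier proofs}\label{sec:back}

For basic matroid theory, see \cite{oxley}.  We write $[n]$ for
$\{1,\ldots,n\}$.  All lattices are finite.  A lattice $L$ has bottom
$\hat{0}$ and top $\hat{1}$, and $L^\circ=L-\{\hat{0},\hat{1}\}$.

A flat $F$ of a matroid $M$ is \emph{proper} if $F\ne E(M)$, and
\emph{cyclic} if $M|F$ has no coloops.  The cyclic flats form a
lattice $\mathcal{Z}(M)$ under inclusion, whose top is $E(M)$ when $M$
has no coloops.  The \emph{label} of $F$ is the pair $(|F|,r(F))$.
Two matroids without coloops \emph{have the same configuration} if
there is a label-preserving isomorphism between their lattices of
cyclic flats.  For a flat $F$, the flats of $M|F$ are the flats of $M$
that lie in $F$.  Hence, if $F$ is cyclic, the configuration of $M|F$
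is the labeled interval $[\hat{0},F]$ of $\mathcal{Z}(M)$.

Let $M$ have rank $r$ and $n$ elements.  The \emph{rank sequence} of
an ordering $e_1,\ldots,e_n$ of $E(M)$ is $r_1\ldots r_n$, where $r_i$
is $0$ if $e_i$ is in the closure of $\{e_1,\ldots,e_{i-1}\}$ and is
$1$ otherwise.  The invariant $\mathcal{G}(M)$ is the formal sum of
the rank sequences of all $n!$ orderings.

An \emph{$(m,k)$-composition} is a sequence $\ba=(a_0,\ldots,a_k)$ of
integers with sum $m$, where $a_0\geq0$ and all other entries are
positive.  We write $(\ba,j)$ for $\ba$ with the entry $j$ appended.
A \emph{partial flag} of $M$ is a chain $X_0\subset\cdots\subset X_k$
of flats with $r(X_i)=i$ for all $i$; it is a \emph{flag} if $k=r$.
Its composition is $(|X_0|,|X_1-X_0|,\ldots,|X_k-X_{k-1}|)$.  Let
$\nu(M;\ba)$ count the flags with composition $\ba$.  We record these
numbers, the \emph{catenary data} of $M$, as
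$$\cat(M)=\sum_{\ba}\nu(M;\ba)\,\langle\ba\rangle$$
in the free abelian group that has one generator $\langle\ba\rangle$
for each composition, of any sum and length.  The next result is part
of \cite[Theorem 3.3]{catdata}.

\begin{thm}\label{thm:catdata}
  For matroids $M$ and $N$, we have $\mathcal{G}(M)=\mathcal{G}(N)$ if
  and only if $\cat(M)=\cat(N)$.
\end{thm}

Bonin's theorems require only the ``if'' direction, whose proof we
recall.  The closures of the initial segments of an ordering form a
flag.  To build an ordering with a given flag $(X_0,\ldots,X_r)$ and a
given rank sequence, choose $e_1,e_2,\ldots$ in turn.  With
$j=r_1+\cdots+r_i$, the element $e_i$ can be any member of
$X_j-X_{j-1}$ if $r_i=1$, and any of the $|X_j|-i+1$ unused members of
$X_j$ if $r_i=0$.  So what a flag contributes to $\mathcal{G}(M)$
depends only on its composition.

We know of two earlier routes to Bonin's theorems.
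\begin{itemize}
\item The proofs in \cite{bonin} sort flags by the chains of cyclic
  flats that they induce, count independent hyperplanes of minors by
  inclusion/exclusion, and then, for each construction, partition the
  chains into blocks whose contributions can be matched.
\item Ferroni \cite[Theorem 5.2]{ferroni}, building on Hampe
  \cite[Theorem 3.12]{hampe}, expands the indicator function of a base
  polytope over chains of cyclic flats; see also
  \cite{condensed,polytope}.  Since $\mathcal{G}$ is a valuation
  \cite{G-inv}, it follows that $\mathcal{G}(M)$ depends only on the
  number of such chains with each sequence of labels.  The recent
  preprint \cite{geometry}, which we have seen only in part, also
  studies valuations through chains of cyclic flats, using a
  cancellation of signed chains.  Corollary \ref{cor:intervals} below,
  and hence Bonin's theorems, can be deduced on this route by sorting
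  chains by their largest proper member.
\end{itemize}
What we offer is a direct proof that replaces this machinery by the
two lemmas in the next section.  It involves no sums over chains of
cyclic flats, no inclusion/exclusion or M\"obius functions, no
contractions, and no polytopes.

The ingredients have precedents.  Recovering an invariant from
restrictions to flats by recursive counting goes back to Brylawski's
reconstruction of the Tutte polynomial from hyperplanes
\cite{brylawski}, and \cite[Section 6]{catdata} has counterparts for
$\mathcal{G}$.  Equation (\ref{eq:coloop}) is a case of the direct sum
formula in \cite[Section 4.4]{catdata}, where it is also noted that
final runs of ones detect coloops.  The proof of Lemma
\ref{lem:coloop} is a leading-term argument of a kind familiar for
shuffle products.  The count in Lemma \ref{lem:cover} is the one used
for perfect matroid designs in \cite[Example 3.4]{catdata}.

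\section{The tools}\label{sec:tools}

The \emph{tail} of a composition $(a_0,\ldots,a_k)$ is the longest
final run of ones in $a_1,\ldots,a_k$.  It may be empty, and it never
includes $a_0$.

\begin{lemma}\label{lem:coloop}
  Let $v$ be an integer linear combination of elements $\cat(K)$,
  where each matroid $K$ has a coloop.  If $v\ne0$, then some
  composition with a nonempty tail has a nonzero coefficient in $v$.
\end{lemma}

\begin{proof}
  Define a linear map $S$ by
  $$S\langle a_0,\ldots,a_k\rangle
  =\sum_{j=0}^k\langle a_0,\ldots,a_j,1,a_{j+1},\ldots,a_k\rangle.$$
  If $e$ is a coloop of $K$, then each flag of $K$ has the form
  $(X_0,\ldots,X_j,X_j\cup e,\ldots,X_k\cup e)$ for a unique flag
  $(X_0,\ldots,X_k)$ of $K\backslash e$ and a unique $j$, and all such
  sequences are flags.  Thus
  \begin{equation}\label{eq:coloop}
    \cat(K)=S(\cat(K\backslash e)),
  \end{equation}
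  and so $v=S(w)$ for some $w\ne0$.

  Among the compositions with a nonzero coefficient in $w$, let $\ba$
  have the longest tail, say of length $t$.  The coefficient of
  $(\ba,1)$ in $S(w)$ is the sum, over all ways to delete from
  $(\ba,1)$ a one other than its initial entry, of the coefficient in
  $w$ of what remains.  Deleting any of the last $t+1$ entries leaves
  $\ba$.  Any other deletion leaves a tail of length at least $t+1$,
  and so contributes zero.  Hence the coefficient of $(\ba,1)$ in $v$
  is $t+1$ times that of $\ba$ in $w$, which is nonzero.
\end{proof}

Let $f_M(\ba)$ be the number of partial flags of $M$ with composition
$\ba$.

\begin{lemma}\label{lem:cover}
  If $M$ has $n$ elements and $\ba$ is an $(m,k)$-composition, then
  $$\sum_{j\geq1}j\,f_M(\ba,j)=(n-m)f_M(\ba).$$
\end{lemma}

\begin{proof}
  For a partial flag $(X_0,\ldots,X_k)$ with composition $\ba$, each
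  of the $n-m$ elements outside $X_k$ lies in exactly one flat that
  covers $X_k$.
\end{proof}

We can now prove the criterion.  Set
$$z(M)=\sum_{F\in\mathcal{Z}(M),\ F\ne E(M)}\cat(M|F).$$

\begin{thm}\label{thm:criterion}
  Let $M$ and $N$ be matroids of rank $r$ on $n$ elements.  If
  $z(M)=z(N)$, then $\cat(M)=\cat(N)$.
\end{thm}

\begin{proof}
  The case $r=0$ is trivial, so let $r>0$.  Put $d=f_M-f_N$.  A flag
  is obtained by appending the ground set to a partial flag that ends
  in rank $r-1$, so it is enough to show that $d$ vanishes on all
  $(m,k)$-compositions with $k<r$.  Suppose not.  Among the pairs
  $(m,k)$ for which this fails, take $k$ least and then $m$ greatest;
  this is possible since $m\leq n$.

  Sorting partial flags by their last flat gives
  $$0\ne\sum_{(m,k)\text{-compositions }\boldsymbol{c}}
  d(\boldsymbol{c})\langle\boldsymbol{c}\rangle
  =\sum_F\cat(M|F)-\sum_{F'}\cat(N|F'),$$ where $F$ and $F'$ range
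  over the flats of size $m$ and rank $k$ in $M$ and $N$,
  respectively.  These flats are proper, so the cyclic ones contribute
  the part of $z(M)-z(N)$ that is indexed by $(m,k)$-compositions,
  which is zero.  Each remaining restriction has a coloop.  Lemma
  \ref{lem:coloop} therefore gives an $(m-1,k-1)$-composition $\ba$
  with $d(\ba,1)\ne0$.  However, by Lemma \ref{lem:cover},
  $$d(\ba,1)=(n-m+1)\,d(\ba)-\sum_{j\geq2}j\,d(\ba,j).$$
  Here $d(\ba)=0$ by the choice of $k$, and $d(\ba,j)=0$ for $j\geq2$
  by the choice of $m$.  This is a contradiction.
\end{proof}

\begin{example}
  Consider the rank-$3$ matroids $M$ and $N$ on $[8]$ in \cite[Figure
  1]{bonin}.  The proper cyclic flats of $M$ are $\emptyset$, the
  points $\{1,2\}$ and $\{7,8\}$, and the lines $\{1,2,7,8\}$,
  $\{1,2,3,4\}$, and $\{5,6,7,8\}$.  In $N$, the last line is replaced
  by $\{1,2,5,6\}$.  This changes the lattice of cyclic flats, but the
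  old and new lines give isomorphic restrictions.  We get
  $$z(M)=z(N)=\langle0\rangle+2\langle0,2\rangle
  +4\langle0,2,2\rangle+4\langle0,1,3\rangle,$$ and so
  $\mathcal{G}(M)=\mathcal{G}(N)$.
\end{example}

The applications use the criterion in the following form.

\begin{cor}\label{cor:intervals}
  Let $M$ and $N$ be matroids of the same size and rank.  Assume that
  there is a bijection $\theta$ from the proper cyclic flats of $M$
  onto those of $N$ such that $M|F$ and $N|\theta(F)$ have the same
  configuration for every $F$.  Then $\cat(M)=\cat(N)$, and so
  $\mathcal{G}(M)=\mathcal{G}(N)$.
\end{cor}

\begin{proof}
  We induct on the rank; rank zero is trivial.  Two matroids with the
  same configuration satisfy the hypothesis, since a label-preserving
  lattice isomorphism restricts to one on each interval $[\hat{0},X]$.
  So for each proper cyclic flat $F$, the induction hypothesis applies
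  to $M|F$ and $N|\theta(F)$ and gives $\cat(M|F)=\cat(N|\theta(F))$.
  Summing over $F$ gives $z(M)=z(N)$.  Now apply Theorems
  \ref{thm:criterion} and \ref{thm:catdata}.
\end{proof}

As its proof shows, this corollary contains \cite[Theorem
7.3]{catdata}.

Although we do not need it, the converse of Theorem
\ref{thm:criterion} follows from the same lemmas.  Assume that
$\cat(M)=\cat(N)$, so $f_M$ and $f_N$ agree on all
$(m,r)$-compositions.  Proper flats have fewer than $n$ elements, so
Lemma \ref{lem:cover} and downward induction on $k$ give $f_M=f_N$.
Thus the sum of $\cat(M|F)$ over all proper flats equals the
corresponding sum for $N$.  It follows that $z(M)-z(N)$ is a
combination of the type in Lemma \ref{lem:coloop}.  No composition
with a nonempty tail occurs in $z(M)$ or $z(N)$, since a matroid in
which a hyperplane omits just one element has a coloop.  Hence
$z(M)=z(N)$.  By Theorem \ref{thm:catdata}, the criterion therefore
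accounts for every pair of matroids with the same
$\mathcal{G}$-invariant.

\section{Application: the lattice construction}\label{sec:lattice}

Fix a lattice $L$, elements $a_1,\ldots,a_m$ of $L$, and lattice
isomorphisms $\tau_i:[\hat{0},a_m]\to[\hat{0},a_i]$ for $i\in[m]$,
with $\tau_m$ the identity.  Take further lattices $L_1,\ldots,L_n$,
each with $\hat{0}\ne\hat{1}$, so that $L,L_1,\ldots,L_n$ are pairwise
disjoint.  Given a function $s:[n]\to[m]$, identify the bottom of each
$L_h$ with $a_{s(h)}$ and its top with the top of $L$, and let $L_s$
be the transitive closure of the union of the orders.  A second
function $t:[n]\to[m]$ gives $L_t$ in the same way.  Both have the
underlying set $L\cup L_1^\circ\cup\cdots\cup L_n^\circ$.

In \cite{bonin} it is also assumed that all meets $a_i\wedge a_j$ with
$i\ne j$ equal one element $b$, and that each $\tau_i$ fixes
$[\hat{0},b]$ pointwise.  The next result is \cite[Theorem 4.1]{bonin}
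without these two assumptions, and with loops allowed.

\begin{thm}\label{thm:lattice}
  Let $M_s$ and $M_t$ be matroids without coloops, and let
  $\phi_s:L_s\to\mathcal{Z}(M_s)$ and $\phi_t:L_t\to\mathcal{Z}(M_t)$
  be lattice isomorphisms.  Write $\lambda_s(y)$ and $\lambda_t(y)$
  for the labels of $\phi_s(y)$ and $\phi_t(y)$.  Assume that
  \begin{itemize}
  \item[(1)] $\lambda_s(y)=\lambda_t(y)$ for all $y\in L_s$, and
  \item[(2)] $\lambda_s(\tau_i(y))=\lambda_s(y)$ for all
    $y\in[\hat{0},a_m]$ and $i\in[m]$.
  \end{itemize}
  Then $M_s$ and $M_t$ have the same $\mathcal{G}$-invariant.
\end{thm}

\begin{proof}
  Since there are no coloops, $\phi_s(\hat{1})$ and $\phi_t(\hat{1})$
  are the ground sets, so by (1) the matroids have the same size and
  rank.  We apply Corollary \ref{cor:intervals} with
  $\theta=\phi_t\circ\phi_s^{-1}$.  For each $x\ne\hat{1}$, we need a
  label-preserving isomorphism from $[\hat{0},x]_{L_s}$ onto
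  $[\hat{0},x]_{L_t}$.  Note that, in both lattices, everything above
  an element of $L_h^\circ$ lies in $L_h^\circ\cup\{\hat{1}\}$.

  If $x\in L$, then both intervals are $[\hat{0},x]_L$, and the
  identity preserves labels by (1).

  If $x\in L_h^\circ$, then $[\hat{0},x]_{L_s}$ consists of
  $[\hat{0},a_{s(h)}]_L$ with the poset
  $P=\{y\in L_h^\circ:y\leq x\}$ placed entirely above it, while
  $[\hat{0},x]_{L_t}$ consists of $[\hat{0},a_{t(h)}]_L$ with $P$
  placed entirely above it.  Use $\tau_{t(h)}\circ\tau_{s(h)}^{-1}$ on
  the lower part and the identity on $P$.  This is an isomorphism, and
  it preserves labels by (1) and (2).
\end{proof}

\section{Application: the paving construction}\label{sec:paving}

Take paving matroids $N_1$ and $N_2$ of rank $r$ on the same set $E$.
Write $L_i$ for the lattice of flats of $N_i$ and $\mathcal{H}_i$ for
its set of hyperplanes.  Suppose that $\mathcal{H}_1-\mathcal{H}_2$ is
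partitioned into blocks $A_1,\ldots,A_p$, that
$\mathcal{H}_2-\mathcal{H}_1$ is partitioned into blocks
$B_1,\ldots,B_p$, and that $\alpha_1,\ldots,\alpha_p$ are permutations
of $E$ with $B_j=\{\alpha_j(Y):Y\in A_j\}$.

The next result is \cite[Theorem 5.1]{bonin}.  That paper excludes
loops and coloops by a standing convention; we exclude only coloops.
It also takes $N_1$ and $N_2$ to be non-isomorphic, which serves only
to make the configurations differ.

\begin{thm}\label{thm:paving}
  For $i\in[2]$, let $M_i$ be a matroid without coloops, let
  $\phi_i:L_i\to\mathcal{Z}(M_i)$ be a lattice isomorphism, and write
  $\lambda_i(X)$ for the label of $\phi_i(X)$.  Assume that
  \begin{itemize}
  \item[(1)] $\lambda_1(X)=\lambda_2(X)$ for all $X\in L_1\cap L_2$,
  \end{itemize}
  and that, for all $j\in[p]$ and $Y\in A_j$,
  \begin{itemize}
  \item[(2)] $\lambda_1(Y)=\lambda_2(\alpha_j(Y))$, and
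  \item[(3)] $\lambda_1(X)=\lambda_1(\alpha_j(X))$ whenever
    $X\subseteq Y$ and $|X|<r-1$.
  \end{itemize}
  Then $M_1$ and $M_2$ have the same $\mathcal{G}$-invariant.
\end{thm}

\begin{proof}
  By (1) with $X=E$, the matroids have the same size and rank.  Call a
  subset of $E$ \emph{small} if it has fewer than $r-1$ elements.
  Since $N_i$ is paving, its proper flats are its hyperplanes and all
  small sets, and the interval below a proper flat $Y$ consists of $Y$
  and its small subsets.

  Define a bijection $\psi:L_1-\{E\}\to L_2-\{E\}$ by
  $\psi(Y)=\alpha_j(Y)$ if $Y\in A_j$, and $\psi(Y)=Y$ if
  $Y\in L_1\cap L_2$.  In the first case, $\alpha_j$ induces an
  isomorphism from the interval below $Y$ in $L_1$ onto the interval
  below $\psi(Y)$ in $L_2$.  It preserves the label of $Y$ by (2), and
  for each small subset $X$ of $Y$, conditions (3) and (1) give
  $\lambda_1(X)=\lambda_1(\alpha_j(X))=\lambda_2(\alpha_j(X))$.  In
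  the second case the two intervals coincide, and their labels agree
  by (1).  So Corollary \ref{cor:intervals} applies with
  $\theta=\phi_2\circ\psi\circ\phi_1^{-1}$.
\end{proof}

\end{document}
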